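\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
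\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{Q^{\vee}}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Floer theory and Gelfand pairs]{Applications of the theory of Floer to Gelfand pairs and other homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Chow and Leung proved that the Floer cohomology ring of a real flag manifold is a localization of the Pontryagin ring of the based loop space of the corresponding compact symmetric space, provided that the coefficients are $\mathbb{Z}_2$ or the space is a group. We show that neither the symmetry nor the restriction on coefficients is needed. Every compact Gelfand pair $(G,K)$ determines a monotone Lagrangian $K$-orbit $\Lambda$ in a flag variety, and we prove that $HF^*(\Lambda,\Lambda)\simeq H_{-*}(\Omega(G/K))[s^{-1}]$ over any ring, for one explicit central class $s$. The theorem extends to every compact homogeneous space for which a certain torus reduction of $T^*(G/K)$ is taken at a free level. Over a field, the localization map is injective unless the Floer cohomology vanishes, and the latter does happen.

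The proof uses Morse theory for two functionals on the loop space at once. It depends on the fact that the monotone direction is the one in which geodesics acquire Morse index fastest.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $G$ be a compact connected Lie group and $K$ a closed subgroup. An invariant metric splits the Lie algebra of $G$ as
\[\fg=\fk\oplus\fp .\]
Generic elements of $\fp$ have conjugate centralizers in $G$, so their coadjoint orbits are copies of one flag variety. Let $\CO=G\cdot\xi_0$ be the monotone orbit of this type, normalized as in \eqref{xi0}, and put $\Lambda:=\CO\cap\fp$. This set is never empty. We call $(G,K)$ \textit{regular} if every $K$-orbit in $\Lambda$ is a principal orbit of $K$ in $\fp$. In this case the symplectic quotient $\CO\red K=\Lambda/K$ is a manifold, and $\Lambda$ is a monotone Lagrangian in
\[Y:=\CO\times(\CO\red K)^-.\]
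The main examples are the \textit{Gelfand pairs}, those for which $L^2(G/K)$ is multiplicity free, or equivalently $G_{\CC}/K_{\CC}$ is spherical. We will see that all of them are regular. For them $\CO\red K$ is a point, so that $\Lambda$ is a Lagrangian $K$-orbit in the flag variety itself.

If $G/K$ is a symmetric space, then $\Lambda$ is a real flag manifold. In this situation Bae-Chow-Leung \cite{BCL} constructed a ring homomorphism from the Pontryagin ring $H_{-*}(\Omega(G/K))$ to $HF^*(\Lambda,\Lambda)$. They proved that it is injective and becomes an isomorphism after localization if $G/K$ is a Lie group or if the coefficient ring is $\ZZ_2$. We use their version of Floer cohomology, which is recalled in Section \ref{pearl}. When $G/K$ is spin, it is the usual one with coefficients in the group ring of a lattice $\Q$.

\vspace{0.2cm}
\noindent\textbf{Main theorem.} \textit{Let $(G,K)$ be a Gelfand pair, or more generally a regular pair, and let the coefficient ring $\Bbbk$ be any commutative ring. There is a ring homomorphism
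\[\Phi:H_{-*}(\Omega(G/K))\rightarrow HF^*(\Lambda,\Lambda)\]
which becomes an isomorphism after one central element is inverted. If $\Bbbk$ is a field, then $\Phi$ is injective unless its target is zero.}
\vspace{0.2cm}

The central element is explicit. Let $\lambda$ be a positive multiple of $\xi_0$ in the coroot lattice, and let $s\in H_*(\Omega(G/K))$ be the image of the Bott-Samelson class \cite{BS} of the loop $t\mapsto\exp(t\lambda)$ in $G$. See Section \ref{central}. The main theorem is the conjunction of the next two statements.

\begin{theorem}\label{main} For every regular pair and every $\Bbbk$, the class $s$ is central, $\Phi(s)$ is invertible, and $\Phi$ induces a ring isomorphism
\[H_{-*}(\Omega(G/K))[s^{-1}]\simeq HF^*(\Lambda,\Lambda).\]
\end{theorem}

\begin{theorem}\label{inj} Let $(G,K)$ be regular. If $\Bbbk$ is a field and $HF^*(\Lambda,\Lambda)\ne0$, then $\Phi$ is injective. If $H_*(\Omega(G/K);\ZZ)$ is torsion free and $HF^*(\Lambda,\Lambda)\neq 0$ over every field, then $\Phi$ is injective for every $\Bbbk$.
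\end{theorem}

\begin{example} Symmetric pairs are Gelfand pairs, so Theorem \ref{main} applies to them with arbitrary coefficients. In the two cases treated in \cite{BCL} the Floer differential vanishes \cite[Section 3.3]{BCL}, and Theorem \ref{inj} gives back the injectivity.
\end{example}

\begin{example} Let $G=SU(2)^r$ with $r\geqslant3$ odd, and let $K$ be the diagonal. Then $\CO=(S^2)^r$ and $\Lambda$ is the space of closed equilateral $r$-gons in $\RR^3$. None of them lies on a line, so the pair is regular. It is a Gelfand pair only for $r=3$, when $\Lambda$ is the Lagrangian $SO(3)$ studied in \cite{Smith}. We have $H_*(\Omega SU(2))=\Bbbk[h]$ with $\deg h=2$, the Pontryagin ring of $\Omega(G/K)$ is $\Bbbk[h_1,\ldots,h_r]/(\sum h_i)$, and $\pm s$ is a power of $h_1\cdots h_r$. Hence
\[HF^*(\Lambda,\Lambda)\simeq\Bbbk[h_1^{\pm1},\ldots,h_r^{\pm1}]/(h_1+\cdots+h_r).\]
\end{example}

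\begin{example} Consider the Gelfand pair $(U(r)\times U(r-1),U(r-1))$. Here $G/K\simeq U(r)$, and $\Lambda$ is a Lagrangian $U(r-1)$ in $F\ell(r;\CC)\times F\ell(r-1;\CC)$. Over a field, $H_*(\Omega U(r))$ is a domain containing $H_*(\Omega U(r-1))$, and $s$ is a product of two non-zero classes, one from each factor of $G$. So $\Phi$ is injective over every field, and $\Lambda$ is not displaceable.
\end{example}

\begin{example}\label{spin9} Injectivity cannot be asserted for all Gelfand pairs, even over $\ZZ_2$. Take $G/K=Spin(9)/Spin(7)=S^{15}$. By \cite{Kramer}, $\CO$ is the flag variety attached to the first and last nodes of the diagram $B_4$. It contains a sphere of Chern number $4$, so $HF^*(\Lambda,\Lambda)$ has an invertible element of degree $8$. On the other hand, Theorem \ref{main} shows that this ring lives in degrees divisible by $14$, because $H_*(\Omega S^{15})$ does. Therefore $HF^*(\Lambda,\Lambda)=0$ for every $\Bbbk$.
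\end{example}

For Lie groups, the localization theorem was announced by Peterson and proved by Lam-Shimozono \cite{LS}. The map in \cite{BCL} is defined by pseudoholomorphic quilts. Ours counts disks with moving Lagrangian boundary conditions \cite{AkS, HL} in families, and is the open string version of Savelyev's parametrized Seidel map \cite{Sa1}. Chow \cite{Chow} proved that Savelyev's map agrees with the quilt map in the group case. We do not need or prove such a comparison. In related work, Evans-Lekili \cite{EL} use $H_*(\Omega K)$ to study Lagrangians which are free $K$-orbits, and Pomerleano-Teleman \cite{PT} use loop groups to study the quantum cohomology of monotone quotients.

The argument of \cite{BCL} needs the flat tori of a symmetric space, and it needs all differentials to vanish. Neither is available here. Instead we compare two filtrations, and only in a range of degrees. The Floer complex is filtered by the integer $m(\mu)=\langle\xi_0,\mu\rangle$, $\mu\in\Q$. The graded pieces are sums of homology groups of $\Lambda$ with rank one local coefficients $o_{\mu}$. On the loop side we have the Hofer length $\ell$ and the energy $E$. We write $\PP_a^R$ for the set on which $\ell<a+\frac12$ and $E<\frac12R^2$. Put $n:=\dim\Lambda$.

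\vspace{0.2cm}
\noindent\textbf{Key lemma.} \textit{There is $\kappa>0$ such that the following hold for all $R>0$, $a\in\ZZ$ and $j>(1-\kappa)|\xi_0|R+\dim K+1$.
\begin{enumerate}
\item $\Phi$ maps $H_j(\PP_a^R,\PP_{a-1}^R)$ isomorphically onto $\bigoplus_{m(\mu)=a,\,|\mu|<R}H_{j+n-a}(\Lambda;o_{\mu})$.
\item If $a<j$, then $H_j(\PP_a^R)=0$.
\end{enumerate}}
\vspace{0.2cm}

Multiplication by $s$ increases $R$ by $|\lambda|$ and $j$ by $|\xi_0||\lambda|$. Since $\kappa>0$, it eventually moves every class into the range of the key lemma. This is why a localization appears.

The key lemma holds for the following reason. A geodesic of length less than $R$ whose index is close to $|\xi_0|R$ must point in a direction close to $\CO$. Such geodesics come in non-degenerate families diffeomorphic to $\Lambda$, and the remaining ones, over which we have no control, do not affect homology in high degrees. To evaluate $\Phi$ on the family labelled by $\mu$, we move the symplectic form from $\xi_0$ to $\xi_0+\delta\mu$. An energy inequality then shows that only constant disks contribute. The use of such an inequality to obtain both triangularity and regularity follows Abbondandolo-Schwarz \cite{AS}. The evaluation of Seidel maps on descending manifolds and on Bott-Samelson cycles by means of the Hofer length goes back to Savelyev \cite{Sa2} and Chow \cite{Chow}.

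We prove nothing about non-regular pairs. For them $Y$ is in general singular, and the target of $\Phi$ is not defined by the theory used here.

\section{Basic Settings: Lie Theory}\label{Lie}
\subsection{Preliminaries}
We fix an invariant metric on $\fg$ which is minus the Killing form on $[\fg,\fg]$, and use it to identify $\fg$ with its dual. The adjoint action is written $g\cdot X$. Let $\ft_+\subset\ft$ be a closed Weyl chamber, and let $X^+$ be the point of $\ft_+$ conjugate to $X\in\fg$. Roots are normalized so that the eigenvalues of $\ad(X)$ are $2\pi\sqrt{-1}\,\alpha(X)$.

Put $M:=T^*(G/K)=G\times_K\fp$, with Liouville form $\theta$ and symplectic form $d\theta$. We regard $\fp$ as the fiber over $eK$. The moment map $\Psi([g:X]):=g\cdot X$ is proper, and $\theta(\eta_M)=\langle\Psi,\eta\rangle$ for $\eta\in\fg$. With these conventions, the weights of a Hamiltonian flow at a minimum of its Hamiltonian are non-negative. We quote the following from \cite[Theorem 1.1 and Section 3]{LMTW}.

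\begin{lemma}\label{cross}$~$
\begin{enumerate}
\item $\Delta:=\Psi(M)\cap\ft_+$ is a convex polyhedral cone, and the fibers of $\Psi$ are connected.
\item There is a unique open face $\tau$ of $\ft_+$ such that $\Delta\cap\tau$ is dense in $\Delta$. The set $N:=\Psi^{-1}(\tau)$ is a connected symplectic submanifold of $M$.
\item Let $L$ be the centralizer of $\tau$. Then $[L,L]$ acts trivially on $N$, and $G\cdot N\simeq G\times_LN$ is open and dense in $M$. At $z\in N$, the space $T_zM$ is the symplectic direct sum of $T_zN$ and the tangent space of the coadjoint orbit at $\Psi(z)$. \hfill$\square$
\end{enumerate}
\end{lemma}

Thus $L$ acts on $N$ through a torus $A$ which acts effectively. The metric identifies the Lie algebra $\fa$ of $A$ with the linear span of $\Delta$. Let $\Q\subset\fa$ be the unit lattice of $A$. Let $\Sigma$ be the set of positive roots which do not vanish on $\tau$, and define $m\in\ft^{\vee}$ and $\xi_0\in\ft$ by
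\begin{equation}\label{xi0}
m(X)=\langle\xi_0,X\rangle:=2\sum_{\alpha\in\Sigma}\alpha(X).
\end{equation}
It is standard that $\xi_0\in\tau$. If $\Sigma$ is empty, then $G/K$ is the torus $A$, the space $Y$ is a point, and both rings in the main theorem are $\Bbbk[\Q]$. We assume from now on that $\Sigma\neq\emptyset$.

The stabilizer in $G$ of a point $z\in N$ is the preimage in $L$ of its stabilizer $A_z$ in $A$. Hence the definition in the introduction is equivalent to the following one.

\begin{definition} The pair $(G,K)$ is \textit{regular} if $A$ acts freely on $\Psi^{-1}(\xi_0)$.
\end{definition}

Recall from \cite{Vinberg} that $(G,K)$ is a Gelfand pair if and only if the generic $G$-orbit in $M$ is coisotropic. By Lemma \ref{cross}(3), this means $\dim N=2\dim A$.

\begin{lemma}\label{regular} We have $\xi_0\in\Delta$ for every pair $(G,K)$. Every Gelfand pair is regular.
\end{lemma}
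\begin{proof}
Let $\eta$ lie in the span of $\tau$, and suppose that its flow fixes $z\in N$. The linearized flow preserves the vertical Lagrangian subspace of $T_zM$, so its weights add up to zero. Its weights on the tangent space of the coadjoint orbit are $-\alpha(\eta)$, $\alpha\in\Sigma$. Therefore
\begin{equation}\label{weights}
\text{the sum of the weights of $\eta$ on $T_zN$ is }\tfrac12\langle\xi_0,\eta\rangle.
\end{equation}
If $\eta\perp\fa$, then $\eta$ acts trivially on $N$. So \eqref{weights} gives $\xi_0\in\fa$. Now let $\eta\in\fa$ be an inward normal to a facet of $\Delta$. If the facet meets $\tau$, then $\langle\Psi,\eta\rangle|_N$ attains its minimum, and \eqref{weights} gives $\langle\xi_0,\eta\rangle\geqslant0$. Otherwise the facet lies in the kernel of some $\alpha\in\Sigma$. Then $\alpha|_{\fa}$ is a positive multiple of $\langle-,\eta\rangle$, and $\langle\xi_0,\eta\rangle>0$ because $\xi_0\in\tau$. Hence $\xi_0\in\Delta$.

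Suppose $\dim N=2\dim A$, and let $\Psi(z)=\xi_0$. The abelian group $A_z$ acts faithfully on the symplectic slice at $z$, whose complex dimension is $\dim A_z$. So $A_z$ is a maximal torus of the unitary group of the slice. If it were non-trivial, some $\eta\in\mathrm{Lie}(A_z)$ would have positive weight sum. This contradicts \eqref{weights}, since $\langle\xi_0,\eta\rangle=\theta(\eta_M(z))=0$.
\end{proof}

\subsection{The reduced spaces and their Lagrangians}\label{reduced}
From now on $(G,K)$ is regular. Since $\Psi$ is proper and homogeneous, we can choose $\kappa\in(0,1)$ so small that the convex cone
\[\widehat U:=\{X\in\ft\mid m(X)>(1-\kappa)|\xi_0||X|\}\]
has the following two properties. First, every $\alpha\in\Sigma$ is positive on the closure of $\widehat U$ minus the origin. Second, $U:=\widehat U\cap\fa$ lies in $\Delta$ and $A$ acts freely on $\Psi^{-1}(U)$. This is the constant $\kappa$ of the key lemma.

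For $\eta\in\fa$ and $x=g\cdot\xi$ with $\xi\in\tau$, put $\eta_x:=g\cdot\eta$. For $z\in G\cdot N$, put $\eta_z:=\eta_{\Psi(z)}$. The action of $A$ extends to $G\cdot N$ by
\[\exp(\eta)*z:=\exp(\eta_z)\cdot z.\]
This is the Thimm action \cite{GS}. It commutes with $G$, preserves $\Psi$ and $\theta$, and has moment map $z\mapsto\Psi(z)^+$. For $\xi\in U$, define
\[\CO_{\xi}:=G\cdot\xi,\qquad C_{\xi}:=\Psi^{-1}(\CO_{\xi}),\qquad Y_{\xi}:=C_{\xi}/A,\qquad\Lambda_{\xi}:=\CO_{\xi}\cap\fp.\]
Then $\pi:C_{\xi}\to Y_{\xi}$ is a principal $A$-bundle, and $d\theta=\pi^*\omega_{\xi}$ for a symplectic form $\omega_{\xi}$. The value of $\theta$ on the generator of $\eta\in\fa$ is $\langle\xi,\eta\rangle$. By Lemma \ref{cross}(3),
\begin{equation}\label{product}
Y_{\xi}\simeq\CO_{\xi}\times(\Psi^{-1}(\xi)/A),
\end{equation}
where $G$ acts on the first factor only. For a Gelfand pair the second factor is connected and zero-dimensional, hence a point. We write $\eta_y:=\eta_z$ if $y=\pi(z)$.

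\begin{lemma}\label{lag} Let $\xi\in U$.
\begin{enumerate}
\item $\Lambda_{\xi}$ is a closed connected orientable manifold of dimension $n=\frac12\dim Y_{\xi}$. We have $C_{\xi}=G\times_K\Lambda_{\xi}$ and $T_x\Lambda_{\xi}=T_x\CO_{\xi}\cap\fp$.
\item The projection of $\Lambda_{\xi}$ to the second factor of \eqref{product} is a surjective submersion whose fibers are the $K$-orbits.
\item $\pi$ embeds the fiber of $C_{\xi}$ over any $p\in G/K$ as a Lagrangian $\Lambda_{\xi,p}\subset Y_{\xi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $G$-invariant submersion remains a submersion on each fiber over $G/K$. Applied to $\Psi^+$, this shows that $\Lambda_{\xi}$ is a regular level set in an open subset of $\fp$. Hence it is orientable and has dimension $\dim\fp-\dim A$. Its tangent space is as stated because this open subset lies in $G\cdot\tau\simeq G/L\times\tau$. The set $\Lambda_{\xi}$ does not change if $K$ is replaced by its identity component, so it is connected by Lemma \ref{cross}(1). This proves (1). The same observation applied to $C_{\xi}\to C_{\xi}/G=\Psi^{-1}(\xi)/A$ proves (2).

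If $x$ and $\exp(\eta)*x$ both lie in $\Lambda_{\xi}$, then $\exp(\eta_x)$ lies in $K$ and centralizes $x$, so that $\exp(\eta)*x=x$. In the same way, a generator of the $A$-action which is tangent to $\Lambda_{\xi}$ vanishes. Hence $\pi$ embeds $\Lambda_{\xi}$. The image is Lagrangian since $\theta$ vanishes on $\fp$. Now (3) follows by applying $G$.
\end{proof}

As $\xi$ varies, all these spaces form fiber bundles over the convex set $U$. We use this to identify their homology groups. We omit $\xi$ from the notation when $\xi=\xi_0$, and we identify $\Lambda_{\xi}$ with $\Lambda_{\xi,eK}$.

\section{Basic Settings: Floer Theory}\label{Floer}
We use the pearl complex of Biran-Cornea \cite{BC}, with the canonical orientations of Zapolsky \cite{Za} and the capping disks of \cite[Section 3.2 and Appendix C]{BCL}. The compactness and gluing theorems for pearly trajectories and trees are taken from \cite{BC, Za}.

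\subsection{Capping disks and the pearl complex}\label{pearl}
Let $D$ be the unit disk. A \textit{capping disk} at $x\in\Lambda_{\xi}$ is a map $u:D\to Y_{\xi}$ together with a lift $\gamma:\partial D\to C_{\xi}$ of $u|_{\partial D}$ such that $\gamma(1)=x$. The lift defines a Lagrangian boundary condition for $u^*TY_{\xi}$, given by the tangent spaces of the $\Lambda_{\xi,p}$ through which it passes. Any lift of $u$ over all of $D$ differs from $\gamma$ by a loop in $A$. The class $\mu\in\Q$ of this loop is the \textit{degree} of $(u,\gamma)$.

The space of capping disks at $x$ is homotopy equivalent to $\Omega A$. So those of degree $\mu$ form a contractible space. It contains the disk
\begin{equation}\label{const}
u\equiv x,\qquad\gamma(e^{2\pi\sqrt{-1}t})=\exp(t\mu)*x.
\end{equation}
The orientation lines of the associated Cauchy-Riemann operators therefore define a rank one local system $o_{\mu}$ of $\Bbbk$-modules on $\Lambda_{\xi}$. In particular, $o_0$ is the orientation system of $\Lambda_{\xi}$.

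\begin{lemma}\label{maslov} A capping disk of degree $\mu$ has Maslov index $-m(\mu)$ and satisfies
\begin{equation}\label{stokes}
\int\gamma^*\theta=\int u^*\omega_{\xi}+\langle\xi,\mu\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{stokes} is Stokes' theorem for a lift of $u$. The Maslov index can be computed on \eqref{const}, whose boundary condition is $\exp(t\mu_x)\cdot T_x\Lambda_{\xi}$. It is twice the sum of the weights of $\mu_x$ on $T_xY_{\xi}$. By \eqref{product}, this is $-2\sum_{\alpha\in\Sigma}\alpha(\mu)$.
\end{proof}

In particular $m(\Q)\subset\ZZ$. A disk in $Y$ with boundary on $\Lambda$ is a capping disk with $\gamma^*\theta=0$, so its area equals its Maslov index. This number is even because $\Lambda$ is orientable. Thus every $\Lambda_p$ is monotone, and non-constant pseudoholomorphic spheres and disks have area at least $2$.

Choose a Morse function and a metric on $\Lambda$, and a compatible almost complex structure $J$ on $Y$, all generic. The pearl complex $QC_*(\Lambda)$ has one generator $y_{x,\mu}$ for each critical point $x$ and each $\mu\in\Q$, of degree $\ind(x)-n+m(\mu)$. A pearly trajectory acts by attaching its disks to the capping disk, so their degrees are added to $\mu$. We put $HF^{-j}(\Lambda,\Lambda):=H_j(QC_*(\Lambda))$ and denote the product by $\star$. See Appendix \ref{signs} for signs.

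Let $\FF_a$ be the span of the $y_{x,\mu}$ with $m(\mu)\leqslant a$. We allow $a=\pm\infty$. Notice that $\FF_a$ vanishes in degrees greater than $a$. Attaching a non-constant pseudoholomorphic disk decreases $m$. Hence $\FF_a$ is a subcomplex, and
\begin{equation}\label{gr}
H_j(\FF_a/\FF_{a-1})=\bigoplus_{m(\mu)=a}H_{j+n-a}(\Lambda;o_{\mu}).
\end{equation}
For the same reason $\star$ respects the filtration. On \eqref{gr} it is the intersection product, with respect to the gluing isomorphisms $o_{\mu}\otimes o_{\mu'}\simeq o_{\mu+\mu'}\otimes o_0$.

\subsection{Paths and an energy inequality}\label{paths}
Let $\PP$ be the space of $W^{1,2}$-paths $g:[0,1]\to G$ with $g(0)=e$ and $g(1)\in K$. It is a group under pointwise multiplication, and $g\mapsto gK$ is a homotopy equivalence $\PP\to\Omega(G/K)$. If we reparametrize the factors of $g_1g_2$ so that $g_2$ moves first, the product becomes a concatenation of loops. So $H_*(\PP)$ is the Pontryagin ring. Put $X_g:=\dot gg^{-1}$ and
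\[F(X):=\max_{x\in\CO}\langle x,X\rangle=m(X^+),\qquad\ell(g):=\int_0^1F(X_g)\,dt,\qquad E(g):=\frac12\int_0^1|X_g|^2\,dt.\]
The function $F$ is non-negative, invariant and convex, and $\ell$ does not depend on the parametrization. Since $X_{g_1g_2}=X_{g_1}+g_1\cdot X_{g_2}$, both $\ell$ and $\sqrt E$ are subadditive. Define
\[\PP_a:=\{\ell<a+\tfrac12\},\qquad\PP^R:=\{E<\tfrac12R^2\},\qquad\PP_a^R:=\PP_a\cap\PP^R.\]

All our families of paths, including singular simplices in $\PP$, are smooth on the pieces of a fixed subdivision of $[0,1]$. Choose a smooth homeomorphism $\beta$ of $[0,1]$ which fixes the subdivision points, including $0$ and $1$, and whose derivatives all vanish there. We give the point $e^{2\pi\sqrt{-1}t'}\in\partial D$ the parameter $t=\beta(t')$, and write $u(t)$ for the value of $u$ at this point. A \textit{disk over $g$} is a map $u:D\to Y_{\xi}$ such that
\[u(t)\in\Lambda_{\xi,g(t)K}\quad\text{for all }t\in[0,1].\]
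This boundary condition is smooth, which is the only purpose of $\beta$. By Lemma \ref{lag}(3), the boundary of $u$ has a unique lift $\gamma$ lying over the loop $gK$. So $u$ is a capping disk. We denote its base point by $\ev(u)\in\Lambda_{\xi}$.

\begin{lemma}\label{ineq} Let $\mu\in\Q$ and $\delta\geqslant0$ be such that $\xi:=\xi_0+\delta\mu\in U$. Put $c_{\mu}:=m(\mu)+\frac{\delta}{2}|\mu|^2$. Every disk $u$ in $Y_{\xi}$ of degree $\mu$ over $g$ satisfies
\begin{equation}\label{energy}
\ell(g)+\delta E(g)\geqslant c_{\mu}+\int u^*\omega_{\xi}+\frac{\delta}{2}\int_0^1|X_g(t)-\mu_{u(t)}|^2\,dt.
\end{equation}
\end{lemma}
\begin{proof}
The vector $\dot\gamma-(X_g)_M$ is vertical, so $\theta(\dot\gamma)=\langle\Psi(\gamma),X_g\rangle$. We have $\Psi(\gamma)=(\xi_0)_u+\delta\mu_u$ with $(\xi_0)_u\in\CO$. Hence
\[\theta(\dot\gamma)\leqslant F(X_g)+\tfrac{\delta}{2}\left(|X_g|^2+|\mu|^2-|X_g-\mu_u|^2\right).\]
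Integrate, and use \eqref{stokes} with $\langle\xi,\mu\rangle=m(\mu)+\delta|\mu|^2$.
\end{proof}

\subsection{The morphism}
For a chain $\sigma$ in $\PP$, let $\MM_{\mu}(\sigma)$ be the space of pairs $(w,u)$, where $w$ is a point in the domain of $\sigma$ and $u$ is a $J$-holomorphic disk in $Y$ of degree $\mu$ over $\sigma(w)$. Its expected dimension is $\dim\sigma+n-m(\mu)$. We define $\Phi(\sigma)\in QC_*(\Lambda)$ by counting rigid configurations which consist of such a pair and a pearly trajectory from $\ev(u)$ to a critical point $x$. A configuration contributes to $y_{x,\mu'}$, where $\mu'$ is the sum of the degrees of all its disks. The next proposition is proved in Appendix \ref{trans}.

\begin{proposition}\label{phi} For $-\infty\leqslant a'<a\leqslant\infty$, this count defines maps
\[\Phi:H_*(\PP_a,\PP_{a'})\to H_*(\FF_a/\FF_{a'})\]
which commute with the long exact sequences of triples and have the following properties.
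\begin{enumerate}
\item If $a'=a-1$, the $\mu$-component of $\Phi$ in \eqref{gr} is $\Phi_{\mu}[\sigma]:=\ev_*[\MM_{\mu}(\sigma)]$.
\item Let $\sigma_0$ be a cycle on which $\ell\leqslant a_0\in\ZZ$. Then $\Phi([\sigma_0]\cdot\varsigma)=\Phi[\sigma_0]\star\Phi(\varsigma)$ in $H_*(\FF_{a+a_0}/\FF_{a'+a_0})$ for every $\varsigma\in H_*(\PP_a,\PP_{a'})$.
\item $\Phi:H_{-*}(\PP)\to HF^*(\Lambda,\Lambda)$ is a unital ring homomorphism.
\end{enumerate}
\end{proposition}

\section{Proof of the main theorem}\label{pf}
\subsection{Analysis of the morphism}\label{analysis}
Extend $J$ to a smooth family of compatible almost complex structures $J_{\xi}$ on $Y_{\xi}$. Fix $\mu\in\Q$ and put $a:=m(\mu)$. For small $\delta\geqslant0$, define $\MM_{\mu}^{\delta}(\sigma)$ in the same way as $\MM_{\mu}(\sigma)$, using $(Y_{\xi},J_{\xi})$ with $\xi=\xi_0+\delta\mu$.

\begin{lemma}\label{deform} For all sufficiently small $\delta>0$, the formula $[\sigma]\mapsto\ev_*[\MM_{\mu}^{\delta}(\sigma)]$ defines a map
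\[\Phi_{\mu}^{\delta}:H_j\left(\{\ell+\delta E<a+\tfrac12\},\{\ell+\delta E<c_{\mu}\}\right)\to H_{j+n-a}(\Lambda;o_{\mu}).\]
If $\ell+\delta E<a-\frac12$ on $\partial\sigma$, then $\Phi_{\mu}^{\delta}[\sigma]=\Phi_{\mu}[\sigma]$.
\end{lemma}
\begin{proof}
For $\xi$ close to $\xi_0$, every non-constant $J_{\xi}$-holomorphic sphere, and every non-constant $J_{\xi}$-holomorphic disk with boundary on some $\Lambda_{\xi,p}$, has area greater than $1$. Otherwise Gromov compactness would give such a curve of area at most $1$ for $\xi_0$.

Let $0\leqslant\delta'\leqslant\delta$, and let $\sigma$ lie in $\{\ell+\delta E<a+\frac12\}$. By \eqref{energy}, the disks in $\MM_{\mu}^{\delta'}(\sigma)$ have area less than $\frac12$. So there is no bubbling, and these spaces are compact. They are regular for generic $\sigma$ by Appendix \ref{generic}. Again by \eqref{energy}, there are no solutions over $\{\ell+\delta E<c_{\mu}\}$ when $\delta'=\delta$. This gives the first assertion. There are no solutions over $\{\ell+\delta E<a\}$ for any $\delta'$. So the moduli space parametrized by $\delta'\in[0,\delta]$ is a cobordism which gives the second.
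\end{proof}

Let $\delta>0$ be small and $\xi=\xi_0+\delta\mu$. For $x\in\Lambda_{\xi}$, the element $\exp(\mu_x)$ fixes the point $x$ of $M$, and so it lies in $K$. Hence
\[Z_{\mu}:=\{t\mapsto\exp(t\mu_x)\mid x\in\Lambda_{\xi}\}\]
is a subset of $\PP$. If $\mu\in U$, it is a copy of $\Lambda_{\xi}$ on which $\ell+\delta E=c_{\mu}$.

\begin{lemma}\label{auto} Let $\mu\in\Q\cap U$.
\begin{enumerate}
\item The $J_{\xi}$-holomorphic disks of degree $\mu$ over paths with $\ell+\delta E\leqslant c_{\mu}$ are exactly the constant disks $u\equiv x\in\Lambda_{\xi}$ over the paths $\exp(t\mu_x)$.
\item Let $S\to\PP$ be a smooth family which is an immersion at $w$ and sends $w$ into $Z_{\mu}$. Suppose that $\ell+\delta E\leqslant c_{\mu}+o(\epsilon^2)$ along every smooth curve $w_{\epsilon}$ in $S$ with $w_0=w$. Then $\dim S\leqslant m(\mu)$. If equality holds, the constant disk over $w$ is a regular point of $\MM_{\mu}^{\delta}(S)$.
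\end{enumerate}
\end{lemma}
\begin{proof}
In (1), both integrals in \eqref{energy} are non-negative, so both vanish. Thus $u\equiv x$ and $X_g\equiv\mu_x$. Conversely, these are the disks \eqref{const}, which have degree $\mu$.

For (2), let $(v,\zeta)$ lie in the kernel of the linearized problem at the constant disk $x$. Here $v\in T_wS$, and $\zeta:D\to T_xY_{\xi}$ is holomorphic. Choose a curve $w_{\epsilon}$ with velocity $v$, and smooth disks $u_{\epsilon}$ over it with derivative $\zeta$ at $\epsilon=0$. They need not be pseudoholomorphic, but \eqref{energy} applies to them. Let $X'$ be the variation of $X_g$ in the direction $v$, and let $d\mu$ be the differential of $y\mapsto\mu_y$ at $x$. The terms of order $\epsilon^2$ in \eqref{energy} give
\[0\geqslant\frac12\int_D|d\zeta|^2+\frac{\delta}{2}\int_0^1|X'(t)-d\mu(\zeta(t))|^2\,dt.\]
So $\zeta$ is constant, with value in $T_x\Lambda_{\xi}$, and it determines $X'$. Since the family is an immersion at $w$, it also determines $v$. Hence the kernel has dimension at most $n$. The Fredholm index is $\dim S+n-m(\mu)$, and both assertions follow.
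\end{proof}

Now fix $R>0$ and put
\[b:=(1-\kappa)|\xi_0|R+\dim K,\qquad I:=\{\mu\in\Q\mid|\mu|<R,\ m(\mu)>(1-\kappa)|\xi_0|R\}.\]
The set $I$ is a finite subset of $U$. The following proposition will be proved in Appendix \ref{morse}.

\begin{proposition}\label{mb} There are a finite-dimensional manifold $B\subset\PP^R$ and smooth proper functions $f_{\delta}:B\to[0,\infty)$, defined for small $\delta>0$, with the following properties.
\begin{enumerate}
\item There is a deformation retraction of $\PP^R$ onto $B$ which does not increase $\ell$.
\item $f_{\delta}\geqslant\ell+\delta E$, and $f_{\delta}$ decreases to $\ell$ as $\delta$ decreases to $0$.
\item For $\mu\in I$, the set $Z_{\mu}$ is a Morse-Bott critical manifold of $f_{\delta}$, with critical value $c_{\mu}$ and index $m(\mu)-n$.
\item At every other critical point, the index and the nullity add up to at most $b$.
\end{enumerate}
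\end{proposition}

\begin{proof}[Proof of the key lemma]
Write $B^c:=\{f_{\delta}<c\}$. By Proposition \ref{mb}(1) and (2), the homology of $(\PP_a^R,\PP_{a-1}^R)$ is the direct limit of the homology of $(B^{a+1/2},B^{a-1/2})$ as $\delta\to0$, and similarly for $\PP_a^R$. We may therefore work with arbitrarily small $\delta$. In particular we assume $\delta R^2<1$, so that $m(\mu)\leqslant c_{\mu}<m(\mu)+\frac12$ for $\mu\in I$. Our hypothesis is $j>b+1$.

Suppose $a<j$. At every critical point in $B^{a+1/2}$, the index and the nullity add up to at most $\max(a,b)<j$. After a small perturbation of $f_{\delta}$, only cells of dimension less than $j$ are attached. This proves (2). It also proves (1) in this case, since both sides are zero.

Suppose $a\geqslant j$. Then every $\mu\in\Q$ with $m(\mu)=a$ and $|\mu|<R$ belongs to $I$. Denote the set of these $\mu$ by $I_a$. For $\mu\in I$, let $D_{\mu}\subset B$ be a small closed negative disk bundle of $Z_{\mu}$. Its dimension is $m(\mu)$. If no $c_{\mu}$ with $\mu\in I$ lies in the open interval $(c,c')$, then
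\begin{equation}\label{handles}
H_i(B^{c'},B^c)\simeq\bigoplus_{\mu\in I,\ c_{\mu}=c}H_i(D_{\mu},\partial D_{\mu})\qquad\text{for }i>b.
\end{equation}
Indeed, between two regular values we can perturb $f_{\delta}$ near the other critical points so that they become non-degenerate, of index at most $b$. The corresponding cells do not contribute in degrees greater than $b$. Then \eqref{handles} follows by letting the regular values increase to $c$ and $c'$.

Let $\mu\in I_a$. On $D_{\mu}$ we have $\ell+\delta E\leqslant f_{\delta}\leqslant c_{\mu}$. By Lemma \ref{auto}, the space $\MM_{\mu}^{\delta}(D_{\mu})$ is the zero section $Z_{\mu}$, it is regular, and $\ev$ maps it diffeomorphically onto $\Lambda_{\xi_0+\delta\mu}$. Regularity identifies $o_{\mu}$ with the orientation system of the normal bundle of $Z_{\mu}$ in $D_{\mu}$. So $\Phi_{\mu}^{\delta}$ acts on $H_i(D_{\mu},\partial D_{\mu})$ by intersecting with the zero section, and this is the Thom isomorphism onto $H_{i+n-a}(\Lambda;o_{\mu})$. If $\mu'\in I_a$ is different from $\mu$ and $c_{\mu'}=c_{\mu}$, then $Z_{\mu'}$ is disjoint from $D_{\mu}$. So $\Phi_{\mu'}^{\delta}$ vanishes on $H_i(D_{\mu},\partial D_{\mu})$, by Lemma \ref{auto}(1).

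Let $e_1<\cdots<e_r$ be the values $c_{\mu}$ with $\mu\in I_a$. Put $e_0:=a-\frac12$, $e_{r+1}:=a+\frac12$ and $B_l:=B^{e_l}$. Let $T_l$ be the direct sum of the $H_{i+n-a}(\Lambda;o_{\mu})$ with $\mu\in I_a$ and $c_{\mu}<e_l$. Since $\Phi_{\mu}^{\delta}$ kills the classes supported in $B^{c_{\mu}}$, these maps form a commutative diagram with exact rows
\[\begin{array}{ccccccc}
&H_i(B_l,B_0)&\to&H_i(B_{l+1},B_0)&\to&H_i(B_{l+1},B_l)&\\
&\downarrow&&\downarrow&&\downarrow&\\
0\to&T_l&\to&T_{l+1}&\to&T_{l+1}/T_l&\to0.
\end{array}\]
We have shown that the right vertical arrow is bijective for $i>b$. By induction on $l$, the other two are injective for $i>b$. It follows that the upper left arrow is injective for $i>b$. By the long exact sequence, the upper right arrow is then surjective for $i>b+1$. A second induction shows that all vertical arrows are bijective for $i=j$. By Lemma \ref{deform}, this says that $\bigoplus_{\mu\in I_a}\Phi_{\mu}$ is bijective on $H_j(B_{r+1},B_0)$. Hence it is bijective on the direct limit.

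It remains to see that $\Phi_{\mu}=0$ if $m(\mu)=a$ and $|\mu|\geqslant R$. Take $\delta$ so small that Lemma \ref{deform} applies to this $\mu$ and $c_{\mu}<a+\frac12$. Since $c_{\mu}>e_r$, formula \eqref{handles} gives $H_j(B_{r+1},B^{c_{\mu}})=0$. So every class in $H_j(B_{r+1},B_0)$ comes from $B^{c_{\mu}}$, and is killed by $\Phi_{\mu}=\Phi_{\mu}^{\delta}$.
\end{proof}

\subsection{A central element with invertible image}\label{central}
By our choice of metric, some positive multiple $\lambda$ of $\xi_0$ lies in the coroot lattice of $G$. Then $\lambda\in\Q\cap U$. Put
\[a_0:=m(\lambda)=|\xi_0||\lambda|.\]
Let $0=t_0<\cdots<t_{r+1}=1$ be the numbers $t\in[0,1]$ such that $\alpha(t\lambda)\in\ZZ$ for some $\alpha\in\Sigma$. Let $G_i\supset L$ be the identity component of the centralizer of $\exp(t_i\lambda)$. The Bott-Samelson manifold \cite{BS} is
\[\Gamma:=G_0\times_LG_1\times_L\cdots\times_LG_r/L.\]
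It is an iterated bundle of flag varieties, so it is closed, connected and orientable. Its dimension is the even number $2\sum_{\alpha\in\Sigma}\alpha(\lambda)=a_0$. To a point $[h_0:\cdots:h_r]$ we attach the path
\[g(t):=\exp(tV_0)\cdots\exp(tV_r),\qquad V_i:=\rho_i\,(h_0\cdots h_i)\cdot\lambda,\qquad\rho_i:=t_{i+1}-t_i.\]
By induction, $\exp(V_0)\cdots\exp(V_i)=\exp(t_{i+1}(h_0\cdots h_i)\cdot\lambda)$. Hence $g(1)=e$, and $\Gamma$ maps to the identity component of $\Omega G\subset\PP$. We orient $\Gamma$ and define $s:=[\Gamma]\in H_{a_0}(\PP)$. Let $\Gamma_0\simeq G/L$ be the submanifold on which $h_1,\ldots,h_r\in L$. It is embedded as the set of loops $\exp(t\,h_0\cdot\lambda)$.

\begin{lemma}\label{bs} The class $s$ is central. On $\Gamma$ we have $\ell\leqslant a_0$ and $E\leqslant\frac12|\lambda|^2$, and the second inequality is strict outside $\Gamma_0$. The map $\Gamma\to\PP$ is an immersion at every point of $\Gamma_0$.
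\end{lemma}
\begin{proof}
For $g\in\Omega G$ and $g'\in\PP$, the paths $t\mapsto g'(\epsilon t)g(t)g'(\epsilon t)^{-1}g'(t)$ with $\epsilon\in[0,1]$ join $gg'$ to $g'g$ in $\PP$. As $a_0$ is even, $s$ is central.

For a loop $g$ in the family $\Gamma$ we have $X_g=\sum_i\rho_i\lambda_i$, where
\[\lambda_i(t):=\left(\exp(tV_0)\cdots\exp(tV_{i-1})h_0\cdots h_i\right)\cdot\lambda.\]
The convexity of $F$ gives $\ell\leqslant a_0$. Moreover $|\lambda_i-\lambda_{i-1}|=|h_i\cdot\lambda-\lambda|$, so
\begin{equation}\label{max}
|\lambda|^2-|X_g|^2=\sum_{i<l}\rho_i\rho_l|\lambda_i-\lambda_l|^2\geqslant\sum_{i=1}^r\rho_{i-1}\rho_i|h_i\cdot\lambda-\lambda|^2.
\end{equation}
This proves the statements about $E$. Suppose that the differential of $\Gamma\to\PP$ kills a vector $v$ at a point of $\Gamma_0$. The corresponding loop is a critical point of $E$ on $\Omega G$. So $E=\frac12|\lambda|^2+o(\epsilon^2)$ along a curve with velocity $v$. By \eqref{max}, $v$ is tangent to $\Gamma_0$, and hence $v=0$.
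\end{proof}

By Lemma \ref{bs}, we may regard $\Phi(s)$ as an element of $H_{a_0}(\FF_{a_0})$.

\begin{lemma}\label{unit} For all $-\infty\leqslant a'<a\leqslant\infty$, the map
\[\Phi(s)\star-:H_j(\FF_a/\FF_{a'})\to H_{j+a_0}(\FF_{a+a_0}/\FF_{a'+a_0})\]
is bijective. When $a'=a-1$, it sends the summand of \eqref{gr} labelled by $\mu$ onto the summand labelled by $\mu+\lambda$.
\end{lemma}
\begin{proof}
We compute $\Phi_{\mu}(s)=\Phi_{\mu}^{\delta}(s)$ for $m(\mu)=a_0$. On $\Gamma$ we have $\ell+\delta E\leqslant c_{\lambda}$. If $\mu\neq\lambda$, then $|\mu|>|\lambda|$ by the Cauchy-Schwarz inequality. Thus $c_{\mu}>c_{\lambda}$ and $\Phi_{\mu}(s)=0$. If $\mu=\lambda$, then Lemmas \ref{auto} and \ref{bs} show that $\MM_{\lambda}^{\delta}(\Gamma)$ is regular and that $\ev$ maps it diffeomorphically onto $\Lambda_{\xi_0+\delta\lambda}$. So $\Phi_{\lambda}(s)$ is the fundamental class of $\Lambda$, with respect to an isomorphism $o_{\lambda}\simeq o_0$. Intersection with this class is bijective, which settles the case $a'=a-1$.

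The five lemma gives the result for finite $a$ and $a'$. We can let $a'\to-\infty$ because $\FF_{a'}$ vanishes in degrees greater than $a'$. We can let $a\to\infty$ by taking a direct limit.
\end{proof}

\subsection{The final step}
\begin{proof}[Proof of Theorem \ref{main}]
We know that $s$ is central, and $\Phi(s)$ is invertible by Lemma \ref{unit}. By subadditivity and Lemma \ref{bs}, multiplication by $\Gamma$ sends $\PP_a^R$ into $\PP_{a+a_0}^{R+|\lambda|}$. For $-\infty\leqslant a'<a\leqslant\infty$, define
\[\HH_j(a,a'):=\varinjlim_lH_{j+la_0}(\PP_{a+la_0},\PP_{a'+la_0}),\]
where the transition maps are given by multiplication by $s$. These groups form long exact sequences of triples. By Proposition \ref{phi} and Lemma \ref{unit}, the maps $(\Phi(s)\star-)^{-l}\circ\Phi$ define
\[\overline\Phi:\HH_j(a,a')\to H_j(\FF_a/\FF_{a'}),\]
compatibly with these sequences. The theorem asserts that $\overline\Phi$ is bijective for $(a,a')=(\infty,-\infty)$.

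Since $a_0=|\xi_0||\lambda|$ and $\kappa>0$, for any fixed $j$ and $R$ we have
\begin{equation}\label{range}
j+la_0>(1-\kappa)|\xi_0|(R+l|\lambda|)+\dim K+1\qquad\text{for large }l.
\end{equation}

First let $a'=a-1$. Suppose that $\Phi$ kills $\varsigma\in H_j(\PP_a,\PP_{a-1})$. This class comes from $(\PP_a^R,\PP_{a-1}^R)$ for some $R$. So $s^l\varsigma$ comes from the corresponding pair with radius $R+l|\lambda|$, and it is also killed by $\Phi$. By \eqref{range} and part (1) of the key lemma, $s^l\varsigma=0$ for large $l$. Thus $\overline\Phi$ is injective.

Next, any $y\in H_j(\FF_a/\FF_{a-1})$ involves only summands with $|\mu|<R$ for some $R$. By Lemma \ref{unit}, $\Phi(s)^l\star y$ involves only summands with $|\mu|<R+l|\lambda|$. By \eqref{range} and the key lemma, it lies in the image of $\Phi$ for large $l$. Thus $\overline\Phi$ is surjective.

By the five lemma, $\overline\Phi$ is bijective for all finite $a$ and $a'$. Part (2) of the key lemma and \eqref{range} give $\HH_j(a',-\infty)=0$ for $a'<j$. We also have $H_j(\FF_{a'})=0$ for $a'<j$. Hence $\overline\Phi$ is bijective for $(a,-\infty)$. Passing to the direct limit over $a$ completes the proof.
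\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
By Theorem \ref{main}, the map $\Phi$ is injective exactly when $s$ is not a zero divisor, and its target is zero exactly when $s$ is nilpotent. For the first assertion, we may assume that $\Bbbk$ is a prime field.

Let $\Omega_0$ denote the identity component of a loop space, and let $H$ be the image of $H_*(\Omega_0G)$ in $H_*(\Omega_0(G/K))$. It is a connected commutative Hopf subalgebra of finite type, concentrated in even degrees, and it contains $s$. A connected Hopf algebra over a field is free over each of its Hopf subalgebras \cite[Theorem 4.4]{MM}. So $H_*(\Omega(G/K))$ is a free $H$-module, and it suffices to show that $s$ is either nilpotent or not a zero divisor in $H$.

By Borel's theorem \cite[Theorem 7.11]{MM}, the algebra $H$ is the tensor product of a polynomial algebra $H'$ with truncated polynomial algebras. Write $s=s'+s''$, where $s'\in H'$ and $s''$ is nilpotent. If $s$ is not nilpotent, then $s'\neq0$. In that case $sh=0$ implies $(s')^lh=0$ for large $l$. This forces $h=0$, since $H$ is free over the domain $H'$.

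Under the hypotheses of the second assertion, multiplication by $s$ is in each degree a map of finitely generated free abelian groups which is injective modulo every prime. It is therefore split injective, and it stays injective over any $\Bbbk$.
\end{proof}

\appendix
\section{The Morse functions}\label{morse}
In this appendix we prove Proposition \ref{mb}.

\subsection{Broken geodesics}
Choose $r$ such that $R/\sqrt r$ is smaller than the injectivity radius of $G$. Let $B\subset\PP^R$ be the set of paths for which $X_g$ is a constant $X_i$ on each interval $[\frac{i-1}{r},\frac ir]$. Taking the values at the points $\frac ir$ identifies $B$ with an open subset of $G^{r-1}\times K$. The sets $B\cap\{E\leqslant c\}$ with $c<\frac12R^2$ are compact.

The usual deformation retraction onto $B$ replaces short pieces of a path by geodesics \cite[\S16]{Milnor}. It does not increase $E$. To see that it does not increase $\ell$, write a short piece as $g(t)=\exp(W(t))g(t_0)$ with $W(t_0)=0$. Then $X_g=\int_0^1e^{\epsilon\ad W}\dot W\,d\epsilon$. If $x\in\CO$ maximizes $\langle-,W(t)\rangle$, then $[x,W(t)]=0$. So for almost every $t$,
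\[\tfrac{d}{dt}F(W)=\langle x,\dot W\rangle=\langle x,X_g\rangle\leqslant F(X_g).\]
Integrating this inequality proves (1).

Let $F^{\delta}$ be the convolution of $F|_{\ft}$ with a fixed radial mollifier, scaled to have radius $\delta$. It is smooth, convex and invariant under the Weyl group, and it decreases to $F$ as $\delta$ decreases to $0$. Its $G$-invariant extension to $\fg$, also denoted by $F^{\delta}$, is smooth by the $C^{\infty}$ Chevalley theorem \cite{Dadok}. It is convex because $F^{\delta}(X)=\max_{h\in G}F^{\delta}(\pr_{\ft}(h\cdot X))$, by Kostant's convexity theorem \cite{Kostant}. On the part of $\ft$ where all $\alpha\in\Sigma$ are positive, we have $F=m$. So for small $\delta$,
\begin{equation}\label{linear}
F^{\delta}=m\quad\text{near}\quad\{X\in\ft\mid|X|\leqslant R,\ m(X)\geqslant(1-\kappa)|\xi_0|R\}.
\end{equation}
Choose a smooth convex function $\chi$ on $[0,\frac12R^2)$ which tends to $\infty$ at $\frac12R^2$. We require $\chi$ to be the identity on an interval $[0,E_1]$, where $E_1>\frac12|\mu|^2$ for all $\mu\in\Q$ with $|\mu|<R$. Define
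\[f_{\delta}(g):=\int_0^1F^{\delta}(X_g)\,dt+\delta\chi(E(g)).\]
This function is smooth and proper on $B$, and it satisfies (2).

\subsection{The critical points}
Let $\LL$ be a smooth invariant function on $\fg$ with positive definite Hessian, and put $f_{\LL}(g):=\int_0^1\LL(X_g)\,dt$. Represent a tangent vector to $B$, by right translation, as $v=(v_0,\ldots,v_r)$ with $v_i\in\fg$, $v_0=0$ and $v_r\in\fk$. A variation field $v(t)$ changes $X_g$ by $\dot v+[v,X_g]$. By the invariance of $\LL$,
\[df_{\LL}(v)=\sum_{i=1}^r\langle\nabla\LL(X_i),v_i-v_{i-1}\rangle.\]
As $\nabla\LL$ is injective, the critical points are the paths $\exp(tX)$ in $B$ with $\nabla\LL(X)\in\fp$. The Hessian at such a point is
\begin{equation}\label{hess}
\mathrm{Hess}(v',v)=\sum_{i=1}^r\langle\nabla^2\LL(X)X_i',v_i-v_{i-1}\rangle,
\end{equation}
where $X_i'$ is the variation of $X_i$ in the direction $v'$.

Consider the subspace $T^0:=\{v_r=0\}$, of codimension $\dim K$. The null space of \eqref{hess} on $T^0$ consists of the $v'$ for which $X_i'$ is independent of $i$. This condition does not involve $\LL$. So the index and the nullity on $T^0$ stay constant when we interpolate linearly between $\LL$ and $\frac12|X|^2$. For the latter function they are given by counting conjugate points in $G$ \cite[\S\S15, 16, 21]{Milnor}. We obtain, on $T^0$,
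\begin{equation}\label{bott}
\text{index}+\text{nullity}=\sum_{\alpha>0}2\lfloor\alpha(X^+)\rfloor,\qquad\text{nullity}=2\,\#\{\alpha\mid\alpha(X^+)\in\ZZ_{>0}\}.
\end{equation}
By invariance and strict convexity, $\nabla\LL$ maps $\ft$ to itself and preserves the sign of every root. At a critical point we have $\nabla\LL(X^+)=\nabla\LL(X)^+\in\Delta\subset\overline\tau$, and so $X^+\in\overline\tau$. Hence only the roots in $\Sigma$ contribute to \eqref{bott}. On the whole tangent space of $B$, this gives
\begin{equation}\label{upper}
\text{index}+\text{nullity}\leqslant m(X^+)+\dim K.
\end{equation}

Now let $g$ be a critical point of $f_{\delta}$. Put $\delta':=\delta\chi'(E(g))\geqslant\delta$ and $\LL:=F^{\delta}+\frac{\delta'}{2}|\cdot|^2$. Then $g$ is a critical point of $f_{\LL}$, so $g(t)=\exp(tX)$ with $|X|<R$. The Hessian of $f_{\delta}$ is that of $f_{\LL}$ plus the non-negative form $\delta\chi''\,dE\otimes dE$. So \eqref{upper} holds for $f_{\delta}$ too.

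Suppose that the index and the nullity add up to more than $b$, and put $\mu:=X^+$. By \eqref{upper}, $m(\mu)>(1-\kappa)|\xi_0|R$. By \eqref{linear}, $\xi:=\nabla\LL(\mu)=\xi_0+\delta'\mu$. Since $\xi\in\Delta\subset\fa$, we get $\mu\in\fa$. Hence $\mu$ and $\xi$ lie in $U$. The point $x:=\nabla\LL(X)$ lies in $\Lambda_{\xi}$, and $X=\mu_x$. The element $\exp(X)$ lies in $K$ and centralizes $x$, so $\exp(\mu)*x=x$. As $A$ acts freely on $C_{\xi}$, we conclude that $\mu\in\Q$. Thus $\mu\in I$, $\delta'=\delta$ and $g\in Z_{\mu}$. This proves (4).

\subsection{The indices}
Let $\mu\in I$, $\xi:=\xi_0+\delta\mu$ and $x\in\Lambda_{\xi}$. Near the path $\exp(t\mu_x)$ we have $f_{\delta}=f_{\LL}$ with $\LL=F^{\delta}+\frac{\delta}{2}|\cdot|^2$. By \eqref{linear}, $\nabla\LL(\mu_x)=x\in\fp$. So this path is a critical point, with value $c_{\mu}$. Its nullity is at least $\dim Z_{\mu}=n$. Apply Lemma \ref{auto}(2) to a submanifold of $B$ tangent to a maximal negative semi-definite subspace of the Hessian. This gives
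\[\text{index}+\text{nullity}\leqslant m(\mu).\]
To prove (3), it is therefore enough to show that the index is at least $m(\mu)-n$.

Put $k:=\exp(\mu_x)\in K$, $d:=|\Sigma|$ and $V:=[\fk,x]\subset T_x\CO_{\xi}$. By Lemma \ref{lag}(1), the symplectic orthogonal of $V$ in $T_x\CO_{\xi}$ is $T_x\Lambda_{\xi}\supset V$. So $V$ is isotropic and $\dim V=2d-n$. By Lemma \ref{lag}(2), $k$ acts trivially on $T_x\Lambda_{\xi}/V$. Hence, as a unitary representation of $k$, the space $T_x\CO_{\xi}$ is the sum of $V\otimes\CC$ and a trivial representation. Its eigenvalues are $e^{-2\pi\sqrt{-1}\alpha(\mu)}$ with $\alpha\in\Sigma$. Let $V^k$ be the fixed subspace of $k$. Exactly $d':=\dim V-\dim V^k$ of the eigenvalues differ from $1$, and they are permuted by complex conjugation. So the fractional parts of the numbers $\alpha(\mu)$ add up to $d'/2$. By \eqref{bott}, the index on $T^0$ is
\[(m(\mu)-d')-2(d-d')=m(\mu)-2d+d'.\]

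Let $\eta\in\fg$ be fixed by $k$. Conjugating the path by $\exp(\epsilon\eta)$ gives a vector $v'\in T^0$ with $X_i'=[\eta,\mu_x]$ for all $i$. It lies in the null space of the Hessian on $T^0$. For an arbitrary tangent vector $v$ to $B$, formula \eqref{hess} gives
\[\mathrm{Hess}(v',v)=\langle[\eta,x],v_r\rangle=-\langle\eta,[v_r,x]\rangle.\]
This pairing has rank $\dim V^k$. Choose a maximal negative definite subspace of $T^0$. Its orthogonal complement with respect to the Hessian contains the isotropic space formed by the $v'$, and hence it contains $\dim V^k$ mutually orthogonal hyperbolic planes. Therefore the index is at least
\[m(\mu)-2d+d'+\dim V^k=m(\mu)-n.\]
The proof of Proposition \ref{mb} is complete. \hfill$\square$

\section{Transversality and gluing}\label{trans}
We prove Proposition \ref{phi}. The configurations which define $\Phi$ are those which define the PSS map in \cite{BC, Za}, with the punctured disk replaced by a disk over a path. Gromov compactness for such disks follows by passing to their graphs \cite{AkS}. The area bound is \eqref{energy}.

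\subsection{Transversality}\label{generic}
We keep the almost complex structure fixed and perturb the paths. Since $C_{\xi}\to Y_{\xi}$ is a submersion and $G$ is transitive on $G/K$, the infinitesimal action of $\fg$ surjects onto every normal space of every $\Lambda_{\xi,p}$. Let $u$ be a pseudoholomorphic disk over $g$, possibly constant. Suppose that an element of the cokernel of its linearized operator annihilates all variations of $g$ supported in some open interval. Then it vanishes along a boundary arc. It solves the adjoint Cauchy-Riemann equation, so it is zero by unique continuation. The same argument applies to the operator restricted to sections which vanish at the base point.

Hence the universal moduli space is smooth, and $\ev$ is a submersion on it. By the Sard-Smale theorem, a generic simplex has regular moduli spaces over all its faces, and $\ev$ is transverse to any prescribed countable collection of smooth maps into $\Lambda_{\xi}$. The same holds in the presence of extra parameters, and for pairs of simplices. We perturb one skeleton at a time. This shows that the generic simplices in any open subset of $\PP$ compute its homology.

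\subsection{The chain map}
Take the countable collection above to consist of the starting point maps of the spaces of pearly trajectories whose disks are simple and absolutely distinct. The expected dimension of the space of configurations from $\sigma$ to $y_{x,\mu}$ is $\dim\sigma-\deg y_{x,\mu}$. Suppose that it is at most $1$.

Deleting a sphere bubble, or a disk bubble on some $\Lambda_p$ which is not part of the chain of pearls, lowers the expected dimension by at least $2$. So does the reduction of a non-simple pearly trajectory to a simple one \cite{BC}. (For $n\leqslant2$ no reduction is needed, since the trajectory then has Maslov index at most $2$.) What remains is a regular configuration of negative dimension, so these cases do not occur. Thus the zero-dimensional spaces are finite.

The ends of the one-dimensional spaces are of three kinds. The parameter may reach $\partial\sigma$, a gradient segment may break, or two consecutive disks may meet at a node. Ends of the last kind cancel in pairs by gluing. Therefore $\Phi$ is a chain map. The admissible $\beta$ for a given subdivision form a convex set, and any two subdivisions have a common refinement. So the same argument with one more parameter shows that the induced maps on homology do not depend on these choices.

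By \eqref{energy} with $\delta=0$, a configuration over $g$ which contributes to $y_{x,\mu}$ has total area at most $\ell(g)-m(\mu)$. Hence $\Phi$ sends chains in $\PP_a$ to $\FF_a$, and so do the chain homotopies just mentioned. This gives the maps in Proposition \ref{phi} and their compatibility with long exact sequences. If $g\in\PP_a$ and $m(\mu)=a$, the total area is less than $\frac12$, so the pearly trajectory is a gradient line. This proves (1).

\subsection{Products}
Let $\sigma_0$ and $\sigma$ be chains of smooth paths. We deform the configurations which define $\Phi(\sigma_0\cdot\sigma)$ in three stages.

First, we reparametrize the two factors so that they move on disjoint arcs of $\partial D$, away from the base point. The boundary condition is then given by the two loops on these arcs, and by $\Lambda$ elsewhere. Second, we shrink the arcs to points. In the limit the domain breaks into a disk over each factor and a central disk with boundary on $\Lambda$ and three special points. Third, we insert pearly trajectories of arbitrary length at the two nodes. When these break at critical points, we obtain the configurations which define $\Phi(\sigma_0)\star\Phi(\sigma)$.

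This is the usual proof that PSS maps respect products; compare \cite{Za}. Regularity follows from Appendix \ref{generic}, and other bubbling is excluded by the dimension count above. We obtain a chain homotopy. Every configuration in it, lying over a pair of paths $g_0$ and $g$, glues topologically to a disk of non-negative area over a path with $\ell\leqslant\ell(g_0)+\ell(g)$. By \eqref{energy}, its degree satisfies $m(\mu)\leqslant\ell(g_0)+\ell(g)$. Chains have compact support, so a sufficiently small perturbation of $\sigma_0$ preserves the strict inequalities involved. This proves (2), and with it the multiplicativity in (3).

The constant path has $\ell=0$. The disks of area zero over it are the constant disks, which are regular, have degree $0$, and form a copy of $\Lambda$. Since $H_0(\FF_0)$ injects into $H_0(\FF_0/\FF_{-1})$, part (1) shows that $\Phi(1)$ is the unit. \hfill$\square$

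\section{Signs}\label{signs}
As in \cite{Za} and \cite[Appendix C]{BCL}, the symbol $y_{x,\mu}$ stands for the tensor product of the Morse orientation line of $x$ with the fiber of $o_{\mu}$ at $x$. Every configuration counted in this paper glues, together with the capping disks of its inputs, to a capping disk at its output. Capping disks with given base point and degree form a contractible space. So linear gluing gives canonical isomorphisms of orientation lines, and these define all signs. A disk over a path is itself a capping disk. This is why the source of $\Phi$ has untwisted coefficients, and why no spin structure is needed.

The cancellation of bubbles of Maslov index two in the proof that the differential squares to zero requires the following fact. Attach to a capping disk $(u,\gamma)$ the sum of all pseudoholomorphic disks of index two through its base point. Then the result does not depend on the side of the base point on which they are attached. To see this, slide the attaching point $t$ once around $\partial D$, and let $p(t)\in G/K$ be the projection of $\gamma(t)$. For generic data, the disks of index two with boundary on $\Lambda_{p(t)}$ passing through $u(t)$ form a one-dimensional cobordism between the two sums. It is compact because $2$ is the minimal area.

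Finally, the normal bundle of $\Lambda$ in $\fp$ is $K$-equivariantly trivial, by the proof of Lemma \ref{lag}. So the vertical tangent bundle of $C\to G/K$ is stably isomorphic to the pull-back of $T(G/K)$. A spin structure on $G/K$ therefore trivializes all the $o_{\mu}$, compatibly with gluing \cite[Chapter 8]{FOOO}. In this case $QC_*(\Lambda)$ is the ordinary pearl complex over the graded ring $\Bbbk[\Q]$, with each disk weighted by its degree. This is the description used in Example \ref{spin9}.

\end{document}
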